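\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\lk}{lk}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathrm F}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\gen}{\mathsf g}
\newcommand{\pun}{\mathsf p}

\begin{document}

\title{Surface Houghton groups with several types of pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gluing copies of finitely many compact surfaces along circles, according to a fixed rule, produces a surface of infinite type together with an asymptotically rigid mapping class group $\B$. We determine the finiteness properties of every such group. There is a number $\nu$, read off from a polyhedral cone, such that $\B$ is of type $\F_{\nu-1}$ but not of type $\FP_\nu$, or of type $\F_\infty$ if $\nu=\infty$. This contains the finiteness theorems for surface Houghton groups and for Cantor surfaces without boundary, and shows that the answer is not determined by the surface. We also prove that the mapping class group of the surface with $n$ ends, all non-planar, has a dense subgroup of type $\F_\infty$.
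\end{abstract}

\maketitle

\section{Introduction and results}

Fix a finite set $T$ of \emph{types}. For each $t\in T$, fix a compact surface $Y_t$, possibly with punctures, in which one boundary circle is called \emph{inner} and each of the others is labelled by a type. Starting from a compact surface $O$ with labelled boundary, glue a copy of $Y_t$ (a \emph{piece}) along its inner circle to every free circle labelled $t$, and repeat indefinitely. We call these data a \emph{pattern}. A pattern produces a surface $\Sigma$ of infinite type and a group $\B<\Map(\Sigma)$, whose elements take all but finitely many pieces to pieces by the canonical identifications. Details are in Section~\ref{sec:surfaces}.

Two families of patterns are well understood, and both have a single type. Suppose first that the piece is a torus with two holes and $O$ is a sphere with $n$ holes. Then $\Sigma$ is the surface $\Sigma_n$ with $n$ ends, all non-planar, and $\B$ is the \emph{surface Houghton group} $\B_n$. Aramayona, Bux, Kim and Leininger \cite{ABKL} introduced this group and proved that it is of type $\F_{n-1}$ but not of type $\FP_n$; pieces of higher genus were treated in \cite{ADL}. If instead the piece is a sphere or torus with at least three holes, then the ends form a Cantor set, and $\B$ is of type $\F_\infty$ by work of Aramayona, Bux, Flechsig, Petrosyan and Wu \cite{ABFPW}.

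This dichotomy goes back to Brown's results on the Houghton and Thompson groups \cite{Br}. It has also been established for their braided versions \cite{GLU}, for handlebodies \cite{DZ} and for graphs \cite{HKUW}. Patterns with several types lead outside it. They allow countably many ends, mixtures of isolated ends and Cantor sets, and ends at which genus and punctures accumulate at different rates.

\subsection{Finiteness properties}
Every pattern can be made \emph{normal} without changing $\Sigma$ or $\B$ (Lemma~\ref{lem:normal}). The main requirement is that $Y_t$ has a circle labelled $t$. Attaching $Y_t$ then increases the genus, the number of punctures and the number of boundary circles of each type by non-negative amounts, which form a vector $w_t\in\R^{T}\times\R^2$. Let $n_t\in\{1,2,\dots,\infty\}$ be the supremum of the number of boundary circles of type $t$ after finitely many pieces have been attached to $O$.

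\begin{theorem}\label{thm:main}
Given a normal pattern, put
\[
\nu=\min_{\ell}\ \sum_{t\,:\,\ell(w_t)>0} n_t ,
\]
where $\ell$ ranges over the linear functionals that are non-negative on every $w_t$ and positive on at least one. If $\nu<\infty$, then $\B$ is of type $\F_{\nu-1}$ but not of type $\FP_\nu$. If $\nu=\infty$, then $\B$ is of type $\F_\infty$.
\end{theorem}

In other words, give $w_t$ the weight $n_t$; then $\nu$ is the least total weight lying outside a facet of the cone spanned by the $w_t$. With a single type the cone is a ray and $\nu=n_t$, so we recover the theorems of \cite{ABKL,ADL} and, for surfaces without boundary, that of \cite{ABFPW}. In general $\nu$ is not a topological invariant of $\Sigma$.

\begin{corollary}\label{cor:examples}
Let $n\ge1$.
\begin{enumerate}
\item The surface with $n$ non-planar ends, each accumulated by punctures, and no other ends besides the punctures, has patterns realizing each of the values $\nu=1,\dots,n$.
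\item The surface with a Cantor set of ends, all non-planar, has a pattern with $\nu=n$.
\item For $d\ge1$, the surface with end space $\omega^d\cdot n+1$, all ends non-planar, has a pattern with $\nu=n$ for which $\B$ is dense in $\Map(\Sigma)$.
\end{enumerate}
\end{corollary}

As in \cite{GLU,ABFPW,ABKL}, we apply Brown's criterion to a cube complex whose links are governed by complexes of pieces. Two further ingredients are needed. One is a connectivity theorem for complexes of pieces of arbitrary, and different, shapes. The other is a Morse function to replace the number of pieces, which is no longer adequate because a large subsurface may contain, say, very few punctures. We use a squared Euclidean distance, a device borrowed from the theory of $\Sigma$-invariants \cite{BS,BR}. The negative half of the theorem is modelled on the topology of horospheres in products of trees, as in \cite{Bux}.

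\subsection{Subgroups}
There is a \emph{flux} homomorphism $\Phi=(\Phi_t)\colon\B\to\Z^T$, where $\Phi_t(g)$ is the net number of pieces of type $t$ that $g$ pushes outwards. The proof of Theorem~\ref{thm:main} applies to every subgroup containing its kernel.

\begin{theorem}\label{thm:sub}
Given a normal pattern, let $\ker\Phi\le H\le\B$ and $d\ge1$. The following are equivalent:
\begin{enumerate}
\item $H$ is of type $\F_d$;
\item $H$ is of type $\FP_d$;
\item for every $S\subset T$ with $\sum_{t\in S}n_t\le d$, some $g\in H$ satisfies $\Phi_t(g)>0$ for all $t\in S$.
\end{enumerate}
\end{theorem}

Condition (3) resembles the tameness condition of Bieri and Strebel \cite{BS}. Giving each end of $\Sigma_n$ its own type yields the pure surface Houghton group. In that case Theorem~\ref{thm:sub} follows from the BNSR invariants computed by Torgerson and West \cite{TW}, who built on Zaremsky's work on Houghton groups \cite{Za}. For related results on subgroups of Houghton groups, see \cite{CKM}.

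\subsection{Dense subgroups}
The group $\B_n$ is dense in $\Map(\Sigma_n)$. Hill, Kwak, Udall and West \cite[Section~1]{HKUW} asked, for both graphs and surfaces, whether there is a finitely presented dense subgroup when there are two ends, and whether the Houghton-type groups are the only dense subgroups of type $\F_{n-1}$. Gluing along arcs, we answer both questions for surfaces.

\begin{theorem}\label{thm:dense}
For every $n\ge1$, $\Map(\Sigma_n)$ has a dense subgroup of type $\F_\infty$.
\end{theorem}

They also asked for finitely generated dense subgroups over more complicated end spaces. Corollary~\ref{cor:examples}(3) supplies such subgroups when $n\ge2$.

\medskip
\noindent{\bf Plan of the paper.}
Section~\ref{sec:surfaces} defines patterns and their groups, and Section~\ref{sec:tools} collects the general tools. The cube complex and the flux are constructed in Section~\ref{sec:cube}, and complexes of pieces are studied in Section~\ref{sec:pieces}. Section~\ref{sec:morse} proves Theorems~\ref{thm:main} and~\ref{thm:sub} and Corollary~\ref{cor:examples}. Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}.

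\section{Surfaces}\label{sec:surfaces}

Surfaces are connected and oriented, and maps preserve orientation. Punctures are regarded as marked points, so surfaces of finite type are compact, but they count as holes in the Euler characteristic $\chi$. We write $\N=\{0,1,2,\dots\}$.

\subsection{Mapping class groups}
We use the following standard facts; see \cite[Chapters~1--3]{FM} and \cite{Ha}.
\begin{itemize}
\item[(S1)] Consider two finite families of proper embeddings of surfaces into a given surface. Suppose that in each family the images are disjoint, and their frontiers are essential, pairwise non-isotopic curves or arcs. If the families are isotopic term by term, then a single ambient isotopy carries one to the other. Moreover, isotopy and disjointness of curves and arcs in the complement of such a family can be tested inside that complement.
\item[(S2)] The mapping class group $\Map(Z)$ of a compact surface, relative to its boundary, is of type $\F_\infty$. It injects into the mapping class group of a surface containing $Z$ if all complementary components of $Z$ have infinite type.
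\end{itemize}

\subsection{Patterns and their groups}
\begin{definition}[Pattern]
A \emph{pattern} consists of a finite set $T$, a compact surface $O$ with non-empty boundary, and compact surfaces $Y_t$, $t\in T$, with $\chi(Y_t)<0$. Each $Y_t$ has one \emph{inner} boundary circle and at least one other, \emph{outer}, boundary circle. The outer circles and the boundary circles of $O$ are labelled by elements of $T$. They are parametrized compatibly with the boundary orientation, and the inner circles are parametrized in the opposite direction.
\end{definition}

Gluing by the parametrizations, as in the introduction, gives the surface $\Sigma$. The circles along which pieces are attached are \emph{seams}. A subsurface is \emph{suited} if it is a connected union of $O$ and finitely many pieces. A map is \emph{rigid} on a piece if it restricts there to the canonical identification with a piece of the same type. It is \emph{asymptotically rigid} if it is rigid on all but finitely many pieces. The group $\B<\Map(\Sigma)$ consists of the classes of asymptotically rigid homeomorphisms. Such a homeomorphism is rigid outside a suited subsurface with suited image, so this agrees with the definition in \cite{ABKL}.

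A pattern is \emph{normal} if each $Y_t$ has an outer circle of type $t$, every type labels a circle of $O$, and $\chi(O)<0$. The next lemma is the familiar elimination of states from symbolic dynamics.

\begin{lemma}\label{lem:normal}
Every pattern can be replaced by a normal one with the same surface and the same group.
\end{lemma}
\begin{proof}
Discard the types that do not occur in $\Sigma$. Suppose that $Y_t$ has no outer circle of type $t$; then $t$ is not the only type. Glue a copy of $Y_t$ to each circle labelled $t$ in $O$ and in the other $Y_{t'}$, and delete $t$. The surface is unchanged. Each new piece is an old piece together with the pieces of type $t$ attached to it, so the same maps are asymptotically rigid.

After finitely many steps each $Y_t$ has an outer circle of type $t$. From then on, attaching a piece never decreases the number of boundary circles of any type. Hence we can finish by replacing $O$ with a large suited subsurface.
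\end{proof}

Until Section~\ref{sec:dense} we fix a normal pattern. Let $J=T\sqcup\{\gen,\pun\}$, with standard basis $(e_j)$ of $\R^J$. If some boundary circles of a compact surface $Z$ are labelled, its \emph{content} $c(Z)\in\N^J$ lists the number of circles with each label, the genus and the number of punctures. Then
\[
w_t=c(Y_t)-e_t\in\N^J\smallsetminus\{0\}.
\]
Let $W\colon\R^T\to\R^J$ be the linear map with columns $w_t$. Call $j\in J$ \emph{abundant} if it occurs in some $w_t$, that is, if $(w_t)_j>0$. A type $t$ is abundant exactly when $n_t=\infty$. Otherwise we call it \emph{rare}, and $n_t=c_t(O)$.

\section{Finiteness properties}\label{sec:tools}

Being $(-1)$-connected means being non-empty, and lower connectivity is no condition. We write $|\sigma|$ for the number of vertices of a simplex $\sigma$.

\subsection{Brown's criterion}
We use the following parts of \cite[Propositions~1.1 and~3.1, Theorem~2.2]{Br}.

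\begin{theorem}[Brown]\label{thm:brown}
Let a group $G$ act cellularly on a contractible complex with cell stabilizers of type $\F_\infty$. Let $(X_\rho)$ be an increasing exhaustion by invariant cocompact subcomplexes.
\begin{enumerate}
\item If some $X_\rho$ is $k$-connected, then $G$ is of type $\F_{k+1}$.
\item If $G$ is of type $\FP_d$, then for each $\rho$ the map $\tilde H_{d-1}(X_\rho)\to\tilde H_{d-1}(X_{\rho'})$ vanishes for some $\rho'\ge\rho$.
\end{enumerate}
\end{theorem}

We will build cube complexes one vertex at a time, in the manner of \cite{BB}. Adding a vertex $v$ to a full subcomplex cones off a copy of the link of $v$ in the enlarged subcomplex. If this link is $k$-connected, the resulting pair is $(k+1)$-connected.

\subsection{Propagating connectivity properties}
The first tool is a special case of the bad simplex argument.

\begin{lemma}[{\cite[Section~2.1]{HV}}]\label{lem:link}
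Let $K$ be a full subcomplex of a simplicial complex $\Lambda$. Suppose that $K\cap\lk\sigma$ is $(k-|\sigma|)$-connected for every simplex $\sigma$ with no vertex in $K$, including $\sigma=\varnothing$. Then $\Lambda$ is $k$-connected.
\end{lemma}

A \emph{complete join} over a simplicial complex is obtained by replacing each vertex with a non-empty set, and each simplex with the join of the corresponding sets.

\begin{proposition}[{\cite[Proposition~3.5]{HW}}]\label{prop:join}
Suppose that $\Lambda$ is $k$-connected and that $\lk\sigma$ is $(k-|\sigma|)$-connected for every simplex $\sigma$. Then every complete join over $\Lambda$ is $k$-connected.
\end{proposition}

\section{A contractible cube complex}\label{sec:cube}

We construct a version of the Stein--Farley complexes used in \cite{GLU,ABFPW,ABKL}. It is convenient to describe a vertex by what lies outside a compact subsurface.

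\subsection{Tails}\label{sec:tails}
Let $E_t$ be the surface obtained by starting the gluing process from $Y_t$. Its boundary is the inner circle of $Y_t$. A \emph{tail} of type $t$ is the isotopy class of an asymptotically rigid embedding $E_t\to\Sigma$, where isotopies may move the boundary. Beyond an outer circle of $Y_t$ of type $t'$ lies a copy of $E_{t'}$. The restrictions of a tail to these copies are its \emph{children}.

A \emph{vertex} is a finite set $x$ of tails having representatives with disjoint images, such that the closure $Z_x$ of the complement is a compact connected surface with $\chi(Z_x)<0$. By (S1), $Z_x$ is well defined up to isotopy, and its boundary circles inherit labels and parametrizations. A suited subsurface $Z$ determines a vertex $x_Z$. The group $\B$ acts on tails, and hence on vertices, by composition.

Let $\D(x)$ consist of the tails in $x$ and all their descendants. Their frontiers are essential and pairwise non-isotopic, so $\D(x)$ is a forest whose set of roots is $x$. Since the tails are asymptotically rigid and $Z_x$ is compact, $\D(x)$ differs from $\D(x_O)$ in only finitely many elements.

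To \emph{expand} a tail $\phi\in x$ is to replace it by its children. This gives a new vertex, and it removes exactly $\phi$ from $\D(x)$. The cube complex $\X$ has a cube for each vertex $x$ and each subset $A\subset x$, spanned by the results of expanding the subsets of $A$. We call $x$ the \emph{bottom} of this cube. The map $x\mapsto\D(x)$ embeds $\X$ in the cube whose coordinates are indexed by all tails, so links in $\X$ are simplicial complexes.

\begin{theorem}\label{thm:cube}
The complex $\X$ and the action of $\B$ have the following properties.
\begin{enumerate}
\item The full subcomplex spanned by a non-empty set of vertices that is closed under expansion is contractible.
\item The stabilizer of a cube with bottom $x$ contains $\Map(Z_x)$ with finite index, and so is of type $\F_\infty$.
\item If some homeomorphism $Z_x\to Z_y$ respects labels and parametrizations, then $y\in\B x$.
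\end{enumerate}
\end{theorem}
\begin{proof}
(1) The vertices obtained from $x$ by repeated expansion correspond to the finite subsets $A\subset\D(x)$ that are closed under taking parents in $\D(x)$. Let $\X_x$ be the full subcomplex they span, and build it up in order of increasing $|A|$. A vertex $A\ne\varnothing$ is attached along the simplex on those elements of $A$ with no child in $A$. Hence $\X_x$ is contractible.

The set $\D(x)\cap\D(y)$ is cofinite in $\D(x)$ and closed under taking children. It therefore equals $\D(z)$ for a vertex $z$, and $\X_x\cap\X_y=\X_z$. So the subcomplex in question is covered by subcomplexes $\X_x$ whose finite intersections are all contractible, and the nerve lemma applies.

(2) By (S1), an element fixing each tail of $x$ has a representative supported in $Z_x$. These elements form a subgroup of finite index in the stabilizer, which is $\Map(Z_x)$ by (S2).

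(3) Extend the homeomorphism by $\phi'\circ\phi^{-1}$ on the image of each $\phi\in x$, where $\phi'\in y$ is the tail attached to the corresponding circle. The result is asymptotically rigid.
\end{proof}

\subsection{The flux}
Write $\D_t(x)$ for the set of tails of type $t$ in $\D(x)$. Define $m(x)\in\Z^T$ by
\[
m_t(x)=|\D_t(x_O)\smallsetminus\D_t(x)|-|\D_t(x)\smallsetminus\D_t(x_O)|.
\]
Expanding a tail of type $t$ adds $e_t$ to $m(x)$ and $w_t$ to $c(Z_x)$. Since $\X$ is connected,
\begin{equation}\label{eq:content}
c(Z_x)=c(O)+Wm(x).
\end{equation}
For the same reason, $\Phi(g)=m(gx)-m(x)$ does not depend on $x$. This defines the flux homomorphism $\Phi\colon\B\to\Z^T$, and vertex stabilizers lie in its kernel. If $Z$ is suited, then $m(x_Z)$ counts the pieces of each type in $Z$. By normality, every element of $\N^T$ arises in this way.

\begin{lemma}\label{lem:flux}
We have $\Phi(\B)=\Z^T\cap\ker W$. If $\ker\Phi\le H\le\B$ and $m(y)-m(x)\in\Phi(H)$, then $y\in Hx$.
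\end{lemma}
\begin{proof}
By the classification of surfaces and Theorem~\ref{thm:cube}(3), we have $y\in\B x$ if and only if $c(Z_x)=c(Z_y)$. By \eqref{eq:content}, this means $m(y)-m(x)\in\ker W$. Every vector in $\Z^T$ is a difference of two values of $m$, which proves the first claim. In the second, $y=gx$ for some $g\in\B$. Then $\Phi(g)\in\Phi(H)$, so $g\in H$.
\end{proof}

\subsection{Links}\label{sec:links}
An edge at $x$ is an \emph{up-edge} if it expands a tail of $x$, and a \emph{down-edge} if it leads to a vertex $y$ from which $x$ is obtained by expanding a tail. Its \emph{type} is the type of the expanded tail.

The \emph{support} of an up-edge is a collar of the corresponding boundary circle of $Z_x$. By (S1), a down-edge of type $t$ is represented by an embedding $Y_t\to Z_x$ that takes outer circles to boundary circles, respecting labels and parametrizations. Its \emph{support} is the image, which is well defined up to isotopy in $Z_x$. Conversely, each such embedding gives a down-edge, provided that the complement of the image has $\chi<0$.

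Passing to the bottom of a cube, we see that a set of edges at $x$ spans a cube if and only if their supports can be made disjoint, with a complement satisfying $\chi<0$.

An edge \emph{uses} the boundary circles of $Z_x$ that lie in its support. Let $R$ be the largest number of outer circles of any $Y_t$. Each edge uses at most $R$ circles. A circle of rare type $t$ is used only by edges of type $t$, and each of these uses exactly one circle of rare type.

\section{Connectivity properties of piece complexes}\label{sec:pieces}

Let $Z$ be a compact surface, some of whose boundary circles are labelled. A \emph{site} is an unlabelled boundary circle or a compact interval in one; intervals are needed only in Section~\ref{sec:dense}. Let $Q$ be a finite set of disjoint sites, and assign a vector $w_b\in\N^J\smallsetminus\{0\}$ to each $b\in Q$.

\begin{definition}[Piece complex]
A \emph{$b$-piece} is a subsurface $P$ of content $w_b$ such that $P\cap\partial Z$ consists of $b$ and labelled circles. It is required to be cut off by a single curve if $b$ is a circle, and by a single arc joining the endpoints of $b$ if $b$ is an interval. The vertices of $\Pc(Z,Q)$ are the isotopy classes of $b$-pieces, $b\in Q$. Its simplices are the sets of vertices with disjoint representatives.
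\end{definition}

Thus $\dim\Pc(Z,Q)\le|Q|-1$. For a simplex $\sigma$, let $Z_\sigma$ be the surface left after cutting off its pieces, with no labels on the new boundary. When $Q$ consists of circles and all $w_b$ equal $e_\gen$, the next theorem is proved in \cite[Section~5]{ABKL}, with an explicit bound.

\begin{theorem}\label{thm:pieces}
The complex $\Pc(Z,Q)$ is $(|Q|-2)$-connected, provided that $c_j(Z)$ is large enough for every $j$ occurring in some $w_b$. The bound depends only on the family $(w_b)_{b\in Q}$.
\end{theorem}

The link of $\sigma$ is the piece complex of $Z_\sigma$ for the $|Q|-|\sigma|$ remaining sites. After increasing the bound, Proposition~\ref{prop:join} therefore gives the following.

\begin{corollary}\label{cor:pieces}
Under a hypothesis of the same form, every complete join over $\Pc(Z,Q)$ is $(|Q|-2)$-connected. \qed
\end{corollary}

\subsection{Tether complexes}
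Fix a site $b$, an interior point of $b$, and $j\in J$. If $j=\gen$, a \emph{tether} is a pair of curves crossing once, together with an arc joining one of them to the chosen point. If $j\ne\gen$, it is an arc from that point to a puncture (for $j=\pun$) or to a circle labelled $j$. Let $A(Z)$ be the complex of isotopy classes of systems of tethers that are disjoint away from the base point and, if $j\neq\gen$, lead to distinct punctures or circles.

For $j=\gen$, this is the tethered chain complex of Hatcher and Vogtmann, which is $(c_\gen(Z)-3)/2$-connected \cite[Section~5]{HV}. For $j\ne\gen$, it is $(c_j(Z)-2)$-connected by a result of Hatcher and Wahl \cite[Proposition~7.2]{HW}. To match the setting of these results, replace punctures by holes if $j\ne\pun$, and collapse the circles labelled $j$ to marked points if $j\in T$.

Let $\tau$ be a simplex of $A(Z)$. A regular neighborhood of $b$, the tethers of $\tau$ and their targets is a $b$-piece of content $|\tau|e_j$. We denote its complement by $Z_\tau$.

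\subsection{Proof of Theorem~\ref{thm:pieces}}
We induct on $q=|Q|$, the cases $q\le1$ being clear. Let $q\ge2$ and fix $b\in Q$. Write $\Pc=\Pc(Z,Q)$ and $K(Z)=\Pc(Z,Q\smallsetminus\{b\})$. Then $\Pc$ is obtained from $K(Z)$ by coning off the subcomplex $K(Z_P)$, for each $b$-piece $P$. By induction, $K(Z')$ is $(q-3)$-connected whenever $Z'$ is obtained from $Z$ by cutting off a bounded amount of content at $b$. We now induct on the sum of the entries of $w_b$.

\smallskip
\emph{Step 1: $w_b=e_j$.} Let $\mathcal M$ be the complex whose simplices are the unions of a simplex of $K(Z)$ and a simplex of $A(Z)$ that can be realized disjointly, either of which may be empty. For $\sigma$ in $K(Z)$, we have $A(Z)\cap\lk\sigma=A(Z_\sigma)$, and this is $(q-2)$-connected when $c_j(Z)$ is large. By Lemma~\ref{lem:link}, $\mathcal M$ is $(q-2)$-connected.

Let $\mathcal M'\subset\mathcal M$ consist of the simplices with at most one tether. We recover $\mathcal M$ from $\mathcal M'$ by attaching $\tau*K(Z_\tau)$ along $\partial\tau*K(Z_\tau)$, for the simplices $\tau$ of $A(Z)$ with $|\tau|\ge2$, in order of dimension. Each attaching locus is $(q-2)$-connected. Indeed, if $|\tau|\le q$, then $\partial\tau$ is non-empty and $K(Z_\tau)$ is $(q-3)$-connected. If $|\tau|>q$, then $\partial\tau$ is already $(q-2)$-connected. So the pair $(\mathcal M,\mathcal M')$ is $(q-1)$-connected, and $\mathcal M'$ is $(q-2)$-connected.

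Sending a tether to its $b$-piece defines a simplicial map $\mathcal M'\to\Pc$. Choosing a tether inside each $b$-piece defines a section. Hence $\Pc$ is a retract of $\mathcal M'$, and is $(q-2)$-connected.

\smallskip
\emph{Step 2: $w_b=w'+e_j$ with $0\ne w'\in\N^J$.} Let $\Pc'$ be the complex defined with $w'$ in place of $w_b$. It is $(q-2)$-connected by induction.

Let $P'$ be a $b$-piece of content $w'$. Regard its frontier as a site of $Z_{P'}$ with vector $e_j$, and keep the other sites. By Step~1, the resulting piece complex of $Z_{P'}$ is $(q-2)$-connected. It maps to $\Pc$ by adding $P'$ to the pieces at the new site, and this map extends the inclusion of $K(Z_{P'})$. Since $\dim K(Z_{P'})\le q-2$, the inclusion $K(Z_{P'})\to\Pc$ is null-homotopic.

This holds for every $P'$, so the inclusion $K(Z)\to\Pc$ extends over $\Pc'$. As $\dim K(Z)\le q-2$, this inclusion is null-homotopic as well. On the other hand, the pair $(\Pc,K(Z))$ is $(q-2)$-connected, because the subcomplexes $K(Z_P)$ are $(q-3)$-connected. It follows that $\Pc$ is $(q-2)$-connected. \qed

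\section{Descending links}\label{sec:morse}

Fix $\ker\Phi\le H\le\B$. Let $L=\Phi(H)$, and let $L^\perp\subset\R^T$ be its orthogonal complement for the standard inner product. The \emph{weight} of $S\subset T$ is $\sum_{t\in S}n_t$. Define $\nu(H)$ to be the least weight of the support of a non-zero vector in $L^\perp$ with non-negative entries. Such vectors exist: the sum of the rows of $W$ is one.

\begin{theorem}\label{thm:H}
If $\nu(H)<\infty$, then $H$ is of type $\F_{\nu(H)-1}$ but not of type $\FP_{\nu(H)}$. Otherwise $H$ is of type $\F_\infty$.
\end{theorem}

\subsection{The Morse function}
Fix an integer $k\ge-1$ such that $C:=k+2\le\nu(H)$. Let $\X'\subset\X$ be the full subcomplex on the vertices $x$ with $c_t(Z_x)\ge CR$ for all abundant types $t$. It is invariant, and contractible by Theorem~\ref{thm:cube}(1).

Choose an integer $N$ so large that the following holds whenever $c_j(Z_x)\ge N-C$ for all abundant $j\in J$.
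\begin{itemize}
\item[$(*)$] Cut off from $Z_x$ the supports of at most $2CR$ edges, and erase at most $CR$ labels. Then what remains has $\chi<0$ and at least $CR$ circles of each abundant type. It also satisfies the hypothesis of Corollary~\ref{cor:pieces} for any set of at most $CR$ sites with vectors among the $w_t$.
\end{itemize}
This is possible because each edge removes a bounded amount of content.

Let $\Pi\colon\R^T\to L^\perp$ be the orthogonal projection, and let $\mathbf 1=(1,\dots,1)$. For a vertex $x$, put
\[
a(x)=\Pi\bigl(m(x)-N\mathbf 1\bigr),\qquad f(x)=\|a(x)\|^2 .
\]
Both functions are $H$-invariant. Since $L\subset\ker W$, equation \eqref{eq:content} becomes
\begin{equation}\label{eq:deep}
c(Z_x)=c(O)+\sum_{t\in T}\bigl(N+a_t(x)\bigr)w_t .
\end{equation}

Let $\Y_\rho$ be the full subcomplex of $\X'$ on the vertices with $f\le\rho$. The group $\Pi(\Z^T)$ is discrete, and $\Pi$ is finite-to-one on $\Z^T/L$. Hence $m$ takes finitely many values modulo $L$ on $\Y_\rho$. By Lemma~\ref{lem:flux}, $\Y_\rho$ has finitely many $H$-orbits of vertices. Each vertex is the bottom of finitely many cubes, so $\Y_\rho$ is cocompact. Cube stabilizers in $\B$ lie in $\ker\Phi\le H$. Thus Theorem~\ref{thm:brown} applies to $H$ and the exhaustion $(\Y_\rho)$ of $\X'$.

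\begin{lemma}\label{lem:gap}
There is $\rho_0$ with the following property. If $a\in L^\perp$ satisfies $\|a\|^2\ge\rho_0$ and $a_t\ge-C$ for all $t$, then $\{t: a_t>C\}$ has weight at least $\nu(H)$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of such vectors with $\|a\|\to\infty$, for which $\{t:a_t>C\}$ is a fixed set $S$ of smaller weight. A limit point of $a/\|a\|$ is a non-zero, non-negative vector in $L^\perp$ supported in $S$. This contradicts the definition of $\nu(H)$.
\end{proof}

Let $v$ be a vertex and $a=a(v)$. An edge of type $t$ at $v$ changes $a$ by $\pm\Pi e_t$, a vector of length at most $1$, and $\langle a,\Pi e_t\rangle=a_t$. Call the edge \emph{steep} if it is an up-edge and $a_t<-C$, or a down-edge and $a_t>C$. Suppose that $u$ is the total change along $i\ge0$ arbitrary edges at $v$, and $u'$ is the total change along $i'\ge1$ steep ones, where $i+i'\le C$. Then
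\begin{equation}\label{eq:steep}
\|a+u+u'\|^2-\|a+u\|^2<-2Ci'+2ii'+i'^2\le0 .
\end{equation}

\begin{proposition}\label{prop:desc}
Let $v$ be a vertex of $\X'$ with $f(v)\ge\rho_0$. Let $\Y$ be a full subcomplex of $\X'$ that contains $v$ and all vertices of $\X'$ with $f<f(v)$, but no vertex with $f>f(v)$. Then $\Lambda=\lk_\Y(v)$ is $k$-connected.
\end{proposition}
\begin{proof}
We will choose a set $K$ of steep edges at $v$. Let $\sigma$ be a simplex of $\Lambda$, possibly empty, with no vertex in $K$ and with $|\sigma|\le k+1$. Let $\Delta_\sigma$ be the complex of those $\tau\subset K$ for which $\sigma\cup\tau$ spans a cube of $\X$. We will check that these cubes lie in $\X'$ and that $\Delta_\sigma$ is $(k-|\sigma|)$-connected.

This suffices. Indeed, by \eqref{eq:steep}, such a $\sigma\cup\tau$ belongs to $\Lambda$ whenever it has at most $C$ elements. So the part of $\lk_\Lambda\sigma$ spanned by $K$ is a subcomplex of $\Delta_\sigma$ containing its $(k-|\sigma|+1)$-skeleton. It is therefore $(k-|\sigma|)$-connected, and Lemma~\ref{lem:link} applies.

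\smallskip
\emph{Case 1: $a_t<-C$ for some $t$.} Let $K$ be the set of up-edges of type $t$. The cubes in question lie in $\X'$, because $\X'$ is closed under expansion. The complex $\Delta_\sigma$ is the full simplex on the circles of type $t$ not used by $\sigma$, so we need only find one such circle.

If $t$ is abundant, there are at least $CR$ circles of type $t$, and $\sigma$ uses at most $(C-1)R$. If $t$ is rare, such a circle can be used only by an edge of $K$ or by a down-edge of type $t$. The latter increases $f$ by $-2a_t+\|\Pi e_t\|^2>0$, so it is not in $\Lambda$. Hence $\sigma$ uses none of the $n_t\geq1$ circles of type $t$.

\smallskip
\emph{Case 2: $a_t\ge-C$ for all $t$.} By \eqref{eq:deep}, we have $c_j(Z_v)\ge N-C$ for all abundant $j$, so $(*)$ applies. By Lemma~\ref{lem:gap}, the set $S=\{t:a_t>C\}$ has weight at least $C$.

If $S$ contains an abundant type, let $Q$ consist of $CR$ boundary circles of $Z_v$ of that type. Otherwise, let $Q$ consist of $C$ boundary circles with types in $S$. Let $K$ be the set of down-edges that use exactly one circle of $Q$ and have the same type as that circle. These edges are steep.

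Let $Q'\subset Q$ be the set of circles not used by $\sigma$. For either choice of $Q$, the last paragraph of Section~\ref{sec:links} gives $|Q'|\ge C-|\sigma|$. Let $Z'$ be obtained from $Z_v$ by cutting off the supports of $\sigma$ and erasing the labels on $Q'$. Regard a circle of $Q'$ that had type $t$ as a site with vector $w_t$.

A piece at such a site is homeomorphic to $Y_t$, respecting the original labels, so it is the support of at least one edge of $K$. By Section~\ref{sec:links} and $(*)$, taking supports exhibits $\Delta_\sigma$ as a complete join over $\Pc(Z',Q')$, and the corresponding cubes lie in $\X'$. By Corollary~\ref{cor:pieces}, $\Delta_\sigma$ is $(|Q'|-2)$-connected, and $|Q'|-2\ge k-|\sigma|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}}
Add the vertices of $\X'$ one at a time in order of non-decreasing $f$, well-ordering each level arbitrarily. Proposition~\ref{prop:desc} shows that
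\begin{equation}\label{eq:pair}
(\Y_{\rho'},\Y_\rho)\text{ is $(k+1)$-connected whenever }\rho'\ge\rho\ge\rho_0 .
\end{equation}
Since $\X'$ is contractible, $\Y_{\rho_0}$ is $k$-connected, and so $H$ is of type $\F_{k+1}$. This proves the positive statements.

Now suppose that $\nu=\nu(H)<\infty$, and take $k=\nu-2$, so that $C=\nu$. By \eqref{eq:pair}, the maps $\tilde H_{\nu-1}(\Y_\rho)\to\tilde H_{\nu-1}(\Y_{\rho'})$ are onto for $\rho'\ge\rho\ge\rho_0$. By Theorem~\ref{thm:brown}(2), it is enough to show that $\tilde H_{\nu-1}(\Y_\rho)\ne0$ for arbitrarily large $\rho$.

Choose a non-negative $\alpha\in L^\perp$ whose support $S$ has weight $\nu$. All types in $S$ are rare. As $L^\perp$ is a rational subspace, we may take $\alpha\in\N^T$. For an integer $\lambda>C$, let $v$ be a vertex with $m(v)=N\mathbf 1+\lambda\alpha$, so that $a(v)=\lambda\alpha$. Choose $\rho\ge f(v)-1$ such that $\Y_\rho$ is spanned by the vertices of $\X'$ with $f<f(v)$. Note that $\rho\to\infty$ as $\lambda\to\infty$. We construct a sphere in $\Y_\rho$ and a map that detects it.

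\smallskip
\emph{The sphere.} Let $\phi_1,\dots,\phi_\nu$ be the tails of $v$ whose types $t_1,\dots,t_\nu$ lie in $S$. By \eqref{eq:deep}, $(*)$ applies to $v$. So there are down-edges at $v$ with disjoint supports, given by tails $\psi_1^+,\dots,\psi_\nu^+$, where $\psi_i^+$ has type $t_i$ and has $\phi_i$ as a child.

Let $\psi_i^-$ be obtained by precomposing $\psi_i^+$ with a Dehn twist supported in $Y_{t_i}$, about a curve parallel to an outer circle. This changes neither the support nor the children. The curve is essential and non-peripheral in $E_{t_i}$, so the twist moves some curve of $E_{t_i}$, and hence $\psi_i^-\ne\psi_i^+$.

Each choice of signs gives a $\nu$-cube at $v$, and these cubes form a disk $D\cong[-1,1]^\nu$ centered at $v$. All the edges $\psi_i^\pm$ are steep. Thus $\partial D\subset\Y_\rho$, by \eqref{eq:steep} and $(*)$.

\smallskip
\emph{The map.} For a rare type $t$, a tail of type $t$ has exactly one child of type $t$, and tails of other types have none. Call two tails of type $t$ \emph{parallel} if they have a common descendant of type $t$. This is an equivalence relation. Moving along edges from $v$, we see that each vertex contains exactly one tail parallel to each $\phi_i$, and no other tails with type in $S$.

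Let $\D^i(x)$ be the set of tails in $\D(x)$ parallel to $\phi_i$, and put
\[
\beta_i(x)=|\D^i(v)\smallsetminus\D^i(x)|-|\D^i(x)\smallsetminus\D^i(v)| .
\]
Expanding a tail parallel to $\phi_i$ increases $\beta_i$ by $1$, and other expansions leave it unchanged. For a vertex $x$ of $\Y_\rho$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:horo}
\sum_i\alpha_{t_i}\beta_i(x)=\langle\alpha,m(x)-m(v)\rangle=\langle\alpha,a(x)\rangle-\lambda\|\alpha\|^2<0 .
\end{equation}
If $\psi_i^+\in\D(x)$, then $\beta_i(x)\le-1$, with equality when $\psi_i^+\in x$. Define
\[
\theta_i(x)=\begin{cases}
0&\text{if }\beta_i(x)\ge0,\\
1&\text{if }\psi_i^+\in\D(x),\\
-1&\text{otherwise,}
\end{cases}
\]
and extend multilinearly over cubes to get $\theta\colon\X\to[-1,1]^\nu$. This map restricts to a homeomorphism $D\to[-1,1]^\nu$.

Consider a cube of $\Y_\rho$. Applying \eqref{eq:horo} to its top vertex gives an index $i$ such that $\beta_i<0$ at all of its vertices. No edge of the cube expands $\psi_i^+$, since such an edge ends at a vertex with $\beta_i=0$. So $\theta_i$ is constant on the cube, with value $1$ or $-1$. It follows that $\theta$ maps $\Y_\rho$ to $\partial[-1,1]^\nu$. Thus $\Y_\rho$ retracts onto the sphere $\partial D$, and $\tilde H_{\nu-1}(\Y_\rho)\ne0$. \qed

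\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sub}}
For $H=\B$, Lemma~\ref{lem:flux} shows that $L^\perp=(\ker W)^\perp$. This space consists of the vectors $(\ell(w_t))_{t\in T}$ with $\ell$ a linear functional. Hence $\nu(\B)=\nu$, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:H}.

For Theorem~\ref{thm:sub}, let $S\subset T$ be non-empty. Gordan's theorem of the alternative says that exactly one of the following holds: either the real span of $L$ contains a vector that is positive on $S$, or $L^\perp$ contains a non-zero, non-negative vector supported in $S$. In the first case, rational approximation and scaling give such a vector in $L$ itself. So condition (3) says that $\nu(H)>d$. By Theorem~\ref{thm:H}, this is equivalent to each of (1) and (2). \qed

\subsection{Proof of Corollary~\ref{cor:examples}}
In each case $O$ is a sphere with $n$ holes, enlarged as in Lemma~\ref{lem:normal}.

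(1) Give each hole its own type $i$. Let $Y_i$ be a torus with two holes and $p_i\ge1$ punctures, whose outer circle has type $i$. Then $w_i=e_\gen+p_ie_\pun$ and $n_i=1$, and the surface does not depend on the $p_i$. If all $p_i$ are equal, then $\nu=n$. Otherwise, the facets of the cone are the rays given by the least and the greatest $p_i$. For $1\le\mu<n$, the values $1,\dots,1,2,3,\dots,\mu+1$ therefore give $\nu=\min(\mu,n-1)=\mu$.

(2) Label all holes $r$. Let $Y_r$ be a pair of pants with outer circles of types $r$ and $s$. Let $Y_s$ be a torus with three holes and both outer circles of type $s$. The ends form a Cantor set and are all non-planar. The vectors $w_r=e_s$ and $w_s=e_s+e_\gen$ are independent, with $n_r=n$ and $n_s=\infty$. So $\nu=n$.

(3) Take types $0,\dots,d$ and label all holes $d$. Let $Y_0$ be a torus with two holes and outer circle of type $0$. For $i\ge1$, let $Y_i$ be a pair of pants with outer circles of types $i$ and $i-1$. Then $E_i$ has a unique end of Cantor--Bendixson rank $i$ and none of higher rank, and the end space of $\Sigma$ is $\omega^d\cdot n+1$. The $w_i$ are independent, with $n_d=n$ and $n_i=\infty$ for $i<d$. So $\nu=n$.

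For density, let $F$ be a homeomorphism of $\Sigma$ and $Z$ a suited subsurface. Choose a suited $Z'$ containing $F(Z)$ in its interior. Let $E\cong E_i$ be the part of $\Sigma$ beyond a boundary circle of $Z$. Comparing ranks of ends, we see that $F(E)\cap Z'$ has exactly one circle of $\partial Z'$ of type $i$ and none of higher type. After enlarging $Z'$, we may assume for every such $E$ that it also has positive genus and circles of all lower types.

Any such content is realized by a connected finite union of pieces of $E$ containing $\partial E$. Doing this for every $E$, we can extend $F|_Z$ to a homeomorphism from a suited subsurface onto $Z'$ that respects labels and parametrizations. Its rigid extension represents an element of $\B$ and agrees with $F$ on $Z$. \qed

\section{Dense subgroups}\label{sec:dense}

We now glue pieces along arcs, as Funar and Kapoudjian \cite{FK} and Genevois, Lonjou and Urech \cite{GLU} did for planar surfaces. This allows infinitely many rays of handles to accumulate at a single end.

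\subsection{The group}
Let $O$ be a sphere with $n$ holes. On each boundary circle, choose four disjoint parametrized arcs, labelled $r,s,r,s$ in cyclic order. Let $Y_r$ be a one-holed torus with two disjoint boundary arcs, an inner one and an outer one labelled $r$. Let $Y_s$ be a disk with four disjoint boundary arcs, an inner one followed by outer ones labelled $s,r,s$.

Gluing along these arcs, which are now the seams, gives a surface $\hat\Sigma$ with non-compact boundary. Each suited subsurface $Z$ has $n$ boundary circles, and the labels alternate along each of them. Write $Z^\circ$ for the result of removing an open collar of $\partial Z$. The subsurfaces $Z^\circ$ exhaust the interior of $\hat\Sigma$, and each has $n$ complementary components, all of infinite genus. So this interior is $\Sigma_n$.

Let $\mathcal G_n$ be the group of isotopy classes of asymptotically rigid homeomorphisms of $\hat\Sigma$. Neither maps nor isotopies are required to fix the boundary.

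\begin{lemma}\label{lem:embed}
Restriction to the interior embeds $\mathcal G_n$ as a dense subgroup of $\Map(\Sigma_n)$.
\end{lemma}
\begin{proof}
Suppose that $g$ is rigid outside a suited subsurface $Z$ and trivial in $\Map(\Sigma_n)$. Non-separating curves in distinct pieces are not isotopic, so $g$ preserves every piece of type $r$ outside $Z$. Each complementary component of $Z$ contains such a piece, so rigidity forces $g$ to be the identity outside $Z$. Every boundary circle of $Z$ contains a seam, so after an isotopy $g$ is supported in $Z^\circ$. By (S2), $g$ is trivial.

For density, let $F$ be a homeomorphism of $\Sigma_n$ and $Z$ a suited subsurface. Choose a suited $Z'$ containing $F(Z^\circ)$ in its interior, such that each circle of $\partial Z'$ carries more seams than any circle of $\partial Z$. Counting ends shows that $Z'\smallsetminus F(Z^\circ)$ has $n$ components, each lying between one circle of $F(\partial Z^\circ)$ and one of $\partial Z'$.

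At any boundary circle of $Z$, a piece of type $r$ adds a handle and a piece of type $s$ adds two seams. So there is a suited $Z''\supset Z$ such that the components of $Z''\smallsetminus Z^\circ$ have the same genera and numbers of seams as the corresponding components of $Z'\smallsetminus F(Z^\circ)$. Then $F|_{Z^\circ}$ extends to a homeomorphism $Z''\to Z'$ respecting the labelled, parametrized seams. Its rigid extension lies in $\mathcal G_n$ and agrees with $F$ on $Z^\circ$.
\end{proof}

\subsection{The cube complex}
Define tails as in Section~\ref{sec:tails}, requiring that the frontier of the image be the image of the inner arc. In the definition of a vertex, replace the condition $\chi(Z_x)<0$ by the following: $Z_x$ has $n$ boundary circles, and the $i$th carries $2\kappa_i(x)\ge4$ frontier arcs, with alternating labels. We call these arcs the seams of $Z_x$. The condition is preserved by expansion.

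In Section~\ref{sec:tails}, the condition on $\chi$ served only to make the frontiers of the tails in $\D(x)$ essential and pairwise non-isotopic. This still holds, because there is a handle on both sides of each frontier and between any two of them. So we obtain a cube complex $\X$ satisfying Theorem~\ref{thm:cube}, with the same proof. For part (2), note that a homeomorphism of $Z_x$ fixing the seams pointwise can be isotoped relative to them to fix $\partial Z_x$, and apply (S2) to $Z_x^\circ\subset\Sigma_n$.

Put $h(x)=\operatorname{genus}(Z_x)+\sum_i\kappa_i(x)$. Each expansion increases $h$ by $1$. By Theorem~\ref{thm:cube}(3), the sublevel complexes of $h$ are cocompact. There are two kinds of down-edges at $x$.
\begin{itemize}
\item The supports of the down-edges of type $r$ are the $b$-pieces of content $e_\gen$, where the site $b$ is a slightly enlarged seam of type $r$.
\item There is one down-edge of type $s$ for each triple $s,r,s$ of consecutive seams on a circle with $\kappa_i\ge3$. Its support is a thin disk along the boundary. It can be made disjoint from any supports with which it shares no seam.
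\end{itemize}
A set of down-edges spans a cube exactly when their supports can be made disjoint and all $\kappa_i$ remain at least $2$. Each down-edge uses exactly one seam of type $r$.

\subsection{Proof of Theorem~\ref{thm:dense}}
Fix $k\ge0$, and let $\X'$ be the full subcomplex on the vertices with $\kappa_i\ge k+2$ for all $i$. It is invariant and contractible. Let $v$ be a vertex of $\X'$, and let $\Lambda$ be its descending link in $\X'$, formed by the cubes with top vertex $v$. We claim that $\Lambda$ is $k$-connected if $h(v)$ is large. We apply Lemma~\ref{lem:link} to a suitable full subcomplex $K$; below, $\sigma$ is a simplex of $\Lambda$ with no vertex in $K$ and $|\sigma|\le k+1$.

Suppose first that $\kappa_i(v)\ge4(k+2)$ for some $i$. Choose $2(k+2)$ disjoint triples $s,r,s$ on the $i$th circle, and let $K$ be spanned by the corresponding edges. Any down-edge shares a seam with at most two of them, so some of them share no seam with $\sigma$. Any $k+2-|\sigma|$ or fewer of those span, together with $\sigma$, a cube of $\X'$. Thus $K\cap\lk\sigma$ is a subcomplex of a non-empty simplex containing its $(k-|\sigma|+1)$-skeleton, and so it is $(k-|\sigma|)$-connected.

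Otherwise the $\kappa_i(v)$ are bounded, so $Z_v$ has large genus. Choose $k+2$ seams of type $r$, and let $K$ be spanned by the down-edges of type $r$ at these seams. At least $k+2-|\sigma|$ of the chosen seams are not used by $\sigma$; let $Q'$ be the corresponding set of sites. Edges of type $r$ do not change any $\kappa_i$. Hence $K\cap\lk\sigma$ is a complete join over $\Pc(Z',Q')$, where $Z'$ is the complement of the supports of $\sigma$. By Corollary~\ref{cor:pieces}, it is $(k-|\sigma|)$-connected.

This proves the claim. It follows that high sublevel complexes of $\X'$ are $k$-connected, so $\mathcal G_n$ is of type $\F_{k+1}$ by Theorem~\ref{thm:brown}. Since $k$ was arbitrary, $\mathcal G_n$ is of type $\F_\infty$, and Lemma~\ref{lem:embed} completes the proof. \qed

\end{document}
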